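\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title[Partially ample line bundles]{Frobenius amplitude and vanishing
theorems for partially ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kodaira's vanishing theorem fails for $q$-ample line bundles, although it
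holds for their high powers. We show that it also holds for their high
roots, on arbitrary smooth finite covers, and we prove corresponding forms
of the theorems of Akizuki-Nakano, Kawamata-Viehweg, Nadel and Le Potier.
The proof rests on a characteristic free computation of the Frobenius
amplitude of a small rational multiple of any line bundle, valid modulo
most primes.
\end{abstract}

\maketitle

\tableofcontents

In \cite{A1}, Arapura turned the method of Deligne, Illusie and Raynaud
\cite{DI} into a vanishing theorem for arbitrary coherent sheaves. The range
of vanishing is given by the Frobenius amplitude $\phi$, the highest degree
in which cohomology survives repeated pullback by Frobenius. In
characteristic zero this number is defined by reduction modulo $p$, and one
would like to read it off from the variety itself. Arapura did this for
curves and projective spaces, and gave estimates in other cases.

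For a line bundle $L$ on a smooth projective variety $X$ there is an obvious
candidate. One says that $L$ is {\em $q$-ample} if for each coherent sheaf
$\F$ we have $H^i(X,L^m\otimes\F)=0$ for $i>q$ and $m\gg0$ \cite{DPS,T}.
Over $\C$ this is the case when $L$ has a metric whose curvature has at
least $\dim X-q$ positive eigenvalues everywhere \cite{AG}. Let $q(L)$ be
the least such $q$. Results of Arapura \cite{A2} and Totaro \cite{T} give
$\phi(L^m)=q(L)$ for large $m$. But $\phi(L)$ can be bigger, since Ottem
\cite{O} found a $1$-ample line bundle with $H^2(\omega_X\otimes L)\ne0$.
Accordingly, the Kodaira type theorems that we know in this setting carry
further hypotheses. They assume that $L$ is semiample \cite{S}, or nef and
subject to numerical conditions \cite{N}, or positive along a complete
intersection \cite{K}, or given by an effective Du Bois divisor \cite{GK}.

One might expect matters to get worse as $L$ is made smaller. We will show
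that, on the contrary, the multiples $tL$ for which vanishing fails are
confined to a compact interval in $(0,\infty)$. The key estimate is
theorem~\ref{thm:key}: if $L$ is $q$-ample, then the product of the primes
modulo which $L^m$ has cohomology above degree $q$ is at most $e^{Cm}$. It
implies that the Frobenius amplitude of $tL$ modulo $p$ equals $q(L)$ for
all $p$ outside a set of upper density $O(t)$.

Two opposing bounds go into this. By a determinant estimate, the jumps in
the cohomology of $L^m$ modulo $p$, weighted by $\log p$, add up to
$O(m^{n+1})$. This is a familiar way to control torsion; compare \cite{So}.
On the other hand, differential operators act on cohomology, and they force
a nonzero group in degree above $q$ to be accompanied by one of dimension at
least a constant times $m^n$, where $n=\dim X$. Here we adapt Joseph's proof
of Bernstein's inequality \cite[chap.~9]{C}. For $q=0$, a lower bound of
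this kind was obtained in characteristic zero by de Fernex, K\"uronya and
Lazarsfeld \cite{FKL}. The idea of studying $q$-ampleness by using many
primes together is due to Totaro.

The main theorem is proved in section~\ref{sec:main}. Its simplest case
(corollary~\ref{cor:roots}) reads as follows. Given a $q$-ample line bundle
$L$ on $X$, there is an $N_0$ such that whenever $f:Y\to X$ is finite, $Y$
is smooth, and $M^N\cong f^*L$ with $N\ge N_0$, we have
$$H^i(Y,\Omega_Y^j\otimes M)=0\quad\mbox{for } i+j>\dim Y+q .$$
The bound $N_0$ is independent of $Y$. The last section gives a version for
multiplier ideals on $X$ itself, and an example showing that the exceptional
interval is needed and that the key estimate has the right order.

These results fall short of a characteristic free description of $\phi$ in
general. We do not compute it for intermediate $t$ or in higher rank, and we
do not know whether the exceptional set of primes is finite when $t$ is
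small.

\section{Frobenius amplitude of $\Q$-divisors}\label{sec:amp}

In this section, $Z$ is a smooth projective scheme of pure dimension $n$
over a finitely generated field of characteristic $p>0$, and $O_Z(1)$ is
very ample. Let $F$ be the absolute Frobenius, which is a finite map, and
write $\V^{(p^e)}=F^{e*}\V$. The $F$-amplitude $\phi(\V)$ of a vector bundle
is the least $l\ge0$ such that for each coherent $\F$,
$$H^i(Z,\V^{(p^e)}\otimes\F)=0\quad\mbox{for } i>l,\ e\gg0 .$$
Clearly $\phi(\V^{(p)})=\phi(\V)$. If $D$ is a reduced divisor with simple
normal crossings, $\phi(\V,D)$ is the minimum of $\phi(\V^{(p^e)}(-D'))$
over all $e\ge 0$ and all divisors $0\le D'\le(p^e-1)D$. In characteristic
$0$, the inequality $\phi(\V)\le l$ means that it holds on all closed fibers
of some thickening, that is, some model over a finitely generated
$\Z$-subalgebra of the ground field.

We need four results of \cite{A1}. They are corollary 3.2 and theorems 2, 5
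and 9 of the preprint version.

\begin{enumerate}
\item[(A)] Let $R\ge1$ be such that $O_Z$ is $R$-regular. An $s$-regular
coherent sheaf has a left resolution whose $l$th term is a sum of copies of
$O_Z(-s-lR)$.
\item[(B)] For vector bundles,
$\phi(\V\otimes\V')\le\phi(\V)+\phi(\V')$.
\item[(C)] In characteristic $0$, an ample vector bundle has $F$-amplitude
less than its rank.
\item[(D)] If the ground field $\kappa$ is perfect, $p>n$, and $(Z,D)$ lifts
to $W_2(\kappa)$, then $H^i(Z,\Omega_Z^j(\log D)(-D)\otimes\V)=0$ for
$i+j>n+\phi(\V,D)$.
\end{enumerate}

Fix $R$ as in (A), and put $\rho=n+1+nR$. The letter $q$ always denotes a
nonnegative integer.

\begin{lemma}\label{lemma:res}
Let $\G$ be an $s$-regular coherent sheaf, and let $\V$ be a vector bundle
with $H^i(\V(-s-lR))=0$ for $i>q$ and $0\le l\le n$. Then
$H^i(\V\otimes\G)=0$ for $i>q$.
\end{lemma}

\begin{proof}
Tensor the resolution (A) with $\V$. The group $H^i(\V\otimes\G)$ vanishes
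as soon as the $l$th term has no $H^{i+l}$ for each $l\ge0$.
\end{proof}

In particular, it suffices to take $\F=O_Z(j)$, $j\in\Z$, in the definition
of $\phi$. Hence $\phi$ is unchanged by extension of the ground field. The
next lemma is a variant of \cite[5.4]{A2} and \cite[5.1]{T}.

\begin{lemma}\label{lemma:crit}
If $H^i(\V(-j))=0$ for $i>q$ and $0\le j\le\rho$, then $\phi(\V)\le q$.
\end{lemma}

\begin{proof}
Let $\F$ be coherent. For $1\le i\le n$ and $e\gg0$, Serre's vanishing
theorem gives
$$H^i((F^e_*\F)(n+1-i))=H^i(\F(p^e(n+1-i)))=0.$$
So $F^e_*\F$ is $(n+1)$-regular. By lemma~\ref{lemma:res},
$H^i(\V^{(p^e)}\otimes\F)=H^i(\V\otimes F^e_*\F)$ vanishes for $i>q$.
\end{proof}

\begin{cor}\label{cor:usc}
For a vector bundle on a smooth projective family over a scheme of finite
type over $\Fp$, the condition $\phi\le q$ on the fibers is open.
\end{cor}

\begin{proof}
One value of $R$ works for all fibers. If $\phi(\V)\le q$ on some fiber,
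then some $\V^{(p^e)}$ satisfies the hypothesis of lemma~\ref{lemma:crit}
there, and hence on the nearby fibers.
\end{proof}

We identify a $\Q$-divisor with its class in $Pic(Z)\otimes\Q$, and write
this group additively. Given a class $G=\frac1w\Lambda$, with $\Lambda$ a
line bundle and $w$ a positive integer, put
$[uG]=\Lambda^{\lfloor u/w\rfloor}$ for integers $u\ge0$. Another choice of
$(\Lambda,w)$ changes $[uG]$ by a line bundle which is periodic in $u$. So we
can define $\phi(G)$ as the least $l\ge0$ such that for each coherent $\F$,
$$H^i(Z,[p^eG]\otimes\F)=0\quad\mbox{for } i>l,\ e\gg0 .$$
This agrees with the previous definition for line bundles. It is again
unchanged by field extension, and $\phi(pG)=\phi(G)$.

\begin{lemma}\label{lemma:pull}
Let $f:Z'\to Z$ be a morphism of smooth projective schemes. If $G$ is a
$\Q$-divisor on $Z$ and $G'$ is an ample $\Q$-divisor on $Z'$, then
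$\phi(f^*G+G')\le\phi(G)$.
\end{lemma}

\begin{proof}
We have $[p^e(f^*G+G')]=f^*[p^eG]\otimes[p^eG']\otimes T_e$, where $T_e$
runs through a finite set of line bundles. Given a coherent sheaf $\F$ on
$Z'$, let $\G_e=[p^eG']\otimes T_e\otimes\F$. For $e\gg0$, Serre's theorem
shows that $R^if_*\G_e=0$ and $H^i(\G_e\otimes f^*O_Z(-i))=0$ for $i>0$.
Thus $f_*\G_e$ is $0$-regular, and
$$H^i(Z',[p^e(f^*G+G')]\otimes\F)=H^i(Z,[p^eG]\otimes f_*\G_e).$$
For $e\gg0$ we also have $H^i([p^eG](-lR))=0$ when $i>\phi(G)$ and
$0\le l\le n$. Now apply lemma~\ref{lemma:res}.
\end{proof}

\section{Partially ample line bundles}\label{sec:setup}

For the rest of the paper, $X$ is a smooth projective variety of dimension
$n\ge1$ over a field $k$ of characteristic $0$, and $L$ is a line bundle on
$X$. Varieties are geometrically integral. We recall Totaro's theorem in the
form that we will use.

\begin{prop}[{\cite[6.3]{T}}]\label{prop:totaro}
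Let $O_X(1)$ be a sufficiently high power of an ample line bundle. There is
a finite direct sum $\mathcal T$ of line bundles $O_X(j)$ for which the
following are equivalent.
\begin{enumerate}
\item $L$ is $q$-ample.
\item There is an integer $\lambda\ge1$ such that $H^i(L^m(-j))=0$ whenever
$i>q$, $j\ge1$ and $m\ge\lambda j$.
\item For some $m>0$, $H^i(L^m\otimes\mathcal T)=0$ for all $i>q$.
\end{enumerate}
\end{prop}

Fix a very ample $H=O_X(1)$ to which this applies. The open sets
$\{g\ne0\}$, for sections $g$ of powers of $H$, form a basis of the
topology. So after replacing $H$ by a power, we can assume the following.
\begin{enumerate}
\item[(a)] $L(1)$ is very ample.
\item[(b)] There are nonzero $g_1,\ldots,g_r\in H^0(O_X(1))$ without common
zeros, such that each $U_\alpha=\{g_\alpha\ne0\}$ carries a trivialization
of $L$ and a system of \'etale coordinates.
\end{enumerate}

These data are defined over a finite extension of a purely transcendental
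subfield $K=\Q(y)=\Q(y_1,\ldots,y_s)$ of $k$. Therefore we can find a ring
$B=\Z[y][1/\beta]$, a finite \'etale $B$-algebra $A\subset k$, and a
thickening $\tilde X$ over $A$, which is smooth and projective with
geometrically integral fibers, and to which $L$, $H$, (a) and (b) extend. We
can assume that no $g_\alpha$ vanishes identically on a fiber. We fix $R$,
and hence $\rho$, valid for all fibers. Sheaves on $\tilde X$ and on its
fibers will be denoted by the same letters.

From now on, a prime means a prime number not dividing the polynomial
$\beta$. We set
$$X_K=\tilde X\otimes_BK,\qquad X_p=\tilde X\otimes_B\Fp(y),$$
and we take dimensions $h^i$ over $K$ and $\Fp(y)$ respectively. Thus $X_p$
is the union of the fibers over the generic points of $Spec\,A/pA$. If
everything is defined over $\Q$, it is the usual reduction modulo $p$. The
$F$-amplitude on $X_p$ is denoted by $\phi_p$.

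\begin{lemma}\label{lemma:lower}
For every prime $p$ and rational $t>0$, we have $\phi_p(tL)\ge q(L)$.
\end{lemma}

\begin{proof}
For $e\gg0$ and $m=\lfloor p^et\rfloor$, the groups
$H^i(X_p,L^m\otimes\mathcal T)$ vanish for $i>\phi_p(tL)$. By
semicontinuity the same is true on $X$, and proposition~\ref{prop:totaro}
applies.
\end{proof}

\section{A numerical criterion}\label{sec:gap}

The result of this section says that if the cohomology above degree $q$ is
small enough, then it vanishes. No positivity of $L$ is assumed.

\begin{thm}\label{thm:gap}
There are constants $\gamma>0$ and $a_0$, and for each integer $a\ge a_0$ a
set $J(a)\subset[a,2a]$ of at most $2n$ integers, with the following
property. Let $p>a$ be a prime, $\E$ a vector bundle on $X_p$, $m$ an
integer, and $\V=\E^{(p)}\otimes L^m$. If
$$h^i(X_p,\V(-j))\le\gamma a^n\quad\mbox{for all } i>q,\ j\in J(a),$$
then $H^i(X_p,\V(-j))=0$ for all $i>q$ and $j\le a$.
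\end{thm}

The proof uses the Weyl algebra $W$ over $\Fp(y)$, with generators
$x_1,\ldots,x_n$, $\partial_1,\ldots,\partial_n$. Let $W_d$ be the span of
the monomials $x^\mu\partial^\nu$ of total degree at most $d$. Then
$$\dim W_d=\binom{d+2n}{2n}>\frac{d^{2n}}{(2n)!}.$$

\begin{lemma}\label{lemma:weyl}
If $d<p$ and $0\ne P\in W_d$, then $1=\sum_l Q_lPQ_l'$ for some
$Q_l,Q_l'\in W_d$.
\end{lemma}

\begin{proof}
On the basis $x^\mu\partial^\nu$, the operations $[\partial_i,-]$ and
$[-,x_i]$ act as formal differentiation with respect to $x_i$ and
$\partial_i$. Choose a monomial $x^\mu\partial^\nu$ of maximal degree
occurring in $P$, and apply these operations $\mu_i$ and $\nu_i$ times
respectively, for each $i$. The result is its coefficient times $\mu!\,\nu!$,
which is a nonzero scalar. At most $d$ commutators were taken, so expanding
them gives the lemma.
\end{proof}

\begin{lemma}\label{lemma:kill}
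There is an integer $c\ge1$, independent of $p,\E$ and $m$, with the
following property. If $1\le d<p$ and
$$h^i(\V(-j-2cd))\cdot h^i(\V(-j-cd))<\dim W_d,$$
then for every $\alpha$ the map
$$g_\alpha^{3cd}:H^i(\V(-j-3cd))\to H^i(\V(-j))$$
is zero.
\end{lemma}

\begin{proof}
Write $g=g_\alpha$, and let $\iota:U\to\tilde X$ be the inclusion of
$\{g\ne0\}$. Let $\tau$ be the trivialization of $L$ on $U$, let
$x_1,\ldots,x_n$ be the \'etale coordinates, and let
$\partial_1,\ldots,\partial_n$ be the dual vector fields. Division by
$\tau^mg^l$ identifies $L^m(l)$ with a subsheaf $\calL_l\subset\iota_*O_U$.
Multiplication by $g$ becomes the inclusion $\calL_l\subset\calL_{l+1}$. The
same is true on $X_p$.

Cover $\tilde X$ by finitely many affine open sets $V$ on which $L$ and
$O(1)$ have generators $\tau'$ and $g'$. Put $z=g/g'\in O(V)$ and
$w=\tau'/\tau\in O(V)[1/z]^*$. Then $\calL_l$ is generated on $V$ by
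$w^mz^{-l}$, and
$$\partial_\nu(u\,w^mz^{-l})=
\Big(\partial_\nu u+mu\frac{\partial_\nu w}{w}
-lu\frac{\partial_\nu z}{z}\Big)w^mz^{-l}.$$
Choose $c$ so that the vector fields $z^c\partial_\nu$ and the functions
$z^cx_\nu$, $z^c\partial_\nu w/w$, $z^c\partial_\nu z/z$ are regular on $V$,
for all $\nu$, $V$ and $\alpha$. Then on $X_p$, the action of $W$ on
$\iota_*O_U$ satisfies
$$W_d\,\calL_l\subset\calL_{l+cd}$$
for all $m,l,d$. These operators commute with multiplication by $p$th powers
of functions. So they also act on the sheaves
$\E\otimes F_*\calL_l=F_*(\V(l))$, and they induce $\Fp(y)$-linear maps
$H^i(\V(l))\to H^i(\V(l+cd))$, compatibly with sums and products.

By hypothesis, the linear map
$$W_d\to Hom\big(H^i(\V(-j-2cd)),\,H^i(\V(-j-cd))\big)$$
kills some $P\ne0$. By lemma~\ref{lemma:weyl}, the inclusion
$\calL_{-j-3cd}\subset\calL_{-j}$ is a sum of composites
$$\calL_{-j-3cd}\xrightarrow{Q_l'}\calL_{-j-2cd}\xrightarrow{P}
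\calL_{-j-cd}\xrightarrow{Q_l}\calL_{-j}.$$
The middle arrow induces zero on the groups in question, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lemma:koszul}
Let $i,b\ge1$. If $H^{i'}(\V(-j'))=0$ for all $i'>i$ and $j'\le j+nb$, then
the map
$$(g_1^b,\ldots,g_r^b):H^i(\V(-j-b))^{\oplus r}\to H^i(\V(-j))$$
is surjective.
\end{lemma}

\begin{proof}
The Koszul complex of $g_1^b,\ldots,g_r^b$ is exact. So it is enough that
$H^{i+l}(\V(-j-(l+1)b))=0$ for $1\le l\le n-i$, and this holds because
$l+1\le n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:gap}]
Let $a_0=3cn^2$. For $a\ge a_0$, put $d=\lfloor a/a_0\rfloor$ and $b=3cd$.
Then $a/2a_0\le d<p$ and $n^2b\le a$. Define
$$s_i=a+(i-1)nb,\qquad J(a)=\{s_i+cd,\ s_i+2cd\ |\ 1\le i\le n\},$$
so that $J(a)\subset[a,2a]$. Let $\gamma=(2a_0)^{-n}/\sqrt{(2n)!}$. Then
$(\gamma a^n)^2<\dim W_d$.

We show by descending induction on $i>q$ that $H^i(\V(-j))=0$ for
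$j\le s_i$. This is trivial for $i>n$. Let $i\le n$. By induction, the
cohomology of $\V(-j')$ vanishes above degree $i$ for
$j'\le s_{i+1}=s_i+nb$. So the map
$$H^i(\V(-s_i-b))^{\oplus r}\to H^i(\V(-s_i))$$
is surjective by lemma~\ref{lemma:koszul}. It is zero by
lemma~\ref{lemma:kill}. Hence $H^i(\V(-s_i))=0$. Lemma~\ref{lemma:koszul}
with exponent $1$ then gives the vanishing for $j=s_i-1,s_i-2,\ldots$ in
turn.
\end{proof}

\begin{cor}\label{cor:gap}
Under the hypotheses of the theorem, $\phi_p(\V(-j))\le q$ for
$j\le a-\rho$. In particular, if $m=0$ and $a\ge\rho$, then
$\phi_p(\E)\le q$.
\end{cor}

\begin{proof}
Apply lemma~\ref{lemma:crit}.
\end{proof}

Only the case $\E=O_{X_p}$ will be needed below.

\section{Jumps of cohomology modulo $p$}\label{sec:height}

Here too $L$ is arbitrary.

\begin{thm}\label{thm:height}
There is a constant $C_0$ such that for all $m\gg0$, $0\le j\le m$ and all
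$i$,
$$\sum_p\Big(h^i(X_p,L^m(-j))-h^i(X_K,L^m(-j))\Big)\log p\le C_0\,m^{n+1}.$$
\end{thm}

We will compute these groups by a complex whose terms have rank $O(m^n)$,
and whose differentials have entries of size $e^{O(m)}$ in suitable
coordinates. The coordinates come from the ring
$$\calR=\bigoplus_{u,v\ge0}\calR_{u,v},\qquad
\calR_{u,v}=H^0(\tilde X,L^u(u+v)).$$
Since $L(1)$ and $O(1)$ are very ample, this is a finitely generated
$B$-algebra, and $\calR_{0,0}$ is finite over $B$. It is a domain. Call
$u+v$ the degree. Choose finitely many bihomogeneous elements
$\theta_1,\ldots,\theta_e$ of positive degree, among them the $g_\alpha$,
such that each $\calR_{u,v}$ of positive degree is spanned over $B$ by
monomials in the $\theta$'s. Let $\calR(d)$ be the sum of the $\calR_{u,v}$
with $1\le u+v\le d$.

If $\Phi$ is a polynomial over $\Z$, or a matrix of such polynomials, let
$\|\Phi\|$ be the sum of the absolute values of all its coefficients. This
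norm is submultiplicative.

\begin{lemma}\label{lemma:coord}
There is a constant $C_1$, and for each $d\ge1$ a set $\Sigma_d$ of
$B$-linear maps $\calR(d)\to B$, such that
\begin{enumerate}
\item the kernels of the maps in $\Sigma_d$ have zero intersection, and
\item if $\sigma\in\Sigma_d$ and $\mu\in\calR(d)$ is a monomial, then
$\sigma(\mu)\in\Z[y]$ and $\|\sigma(\mu)\|\le C_1^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fraction field of $\calR$ is a finite extension of a purely
transcendental extension $\Q(y,z)$ of $K$, where $z=(z_1,z_2,\ldots)$. Its
regular representation gives an injective $B$-algebra homomorphism $\pi$
from $\calR$ to a matrix algebra over $\Q(y,z)$. Choose $0\ne h\in\Z[y,z]$
so that each $h\pi(\theta_l)$ has entries in $\Z[y,z]$. Let $C_1$ bound the
norms of these matrices and of $h\cdot I$.

A monomial $\mu\in\calR(d)$ has at most $d$ factors. Therefore
$h^d\pi(\mu)$ is a product of $d$ of the above matrices, and its norm is at
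most $C_1^d$. It follows also that $h^d\pi(\xi)$ has entries in $B[z]$ for
every $\xi\in\calR(d)$. Let $\Sigma_d$ consist of the maps which send $\xi$
to the coefficient of a given monomial in $z$ in a given entry of
$h^d\pi(\xi)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:height}]
The Koszul complex of $g_1^{2m},\ldots,g_r^{2m}$ gives an exact sequence of
vector bundles on $\tilde X$,
$$0\to L^m(-j)\to\mathcal K^0\to\ldots\to\mathcal K^{r-1}\to0,$$
where $\mathcal K^l$ is a sum of $\binom{r}{l+1}$ copies of
$L^m(2m(l+1)-j)$. This line bundle equals $L(1)^m\otimes O(v)$ with $v\ge0$.
Since $L(1)\oplus O(1)$ is an ample vector bundle, such line bundles have no
higher cohomology on $\tilde X$ once $m$ is large. Hence the modules
$C^l=H^0(\tilde X,\mathcal K^l)$ are projective over $B$ and commute with
base change. So $C^\bullet\otimes K$ and $C^\bullet\otimes\Fp(y)$ compute
the cohomology of $L^m(-j)$ on $X_K$ and $X_p$.

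Each $C^l$ has rank $O(m^n)$, and it is a direct sum of bihomogeneous
components of $\calR(d)$, where $d=2mr$. Let $\delta_l(p)$ be the amount by
which the rank of the differential $\psi:C^l\to C^{l+1}$ drops modulo $p$.
The difference in the statement equals $\delta_{i-1}(p)+\delta_i(p)$. So it
suffices to bound $\sum_p\delta_l(p)\log p$ for each $l$.

The module $C^l$ is spanned by vectors having a monomial in one position and
zeros elsewhere. The image of such a vector under $\psi$ has entries which
are zero or, up to sign, monomials. Consider also the functionals on
$C^{l+1}$ given by projecting to one position and applying an element of
$\Sigma_d$. They have no common kernel, so they span the dual of
$C^{l+1}\otimes K$. Let $w=O(m^n)$ be the rank of $\psi$ over $K$. We can
choose vectors $v_1,\ldots,v_w$ and functionals $\sigma_1,\ldots,\sigma_w$
of these kinds with
$$\Phi=\det\big(\sigma_\mu(\psi v_\nu)\big)\ne0.$$
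By lemma~\ref{lemma:coord}, $\Phi\in\Z[y]$ and $\|\Phi\|\le w!\,C_1^{dw}$.
Thus $\log\|\Phi\|=O(m^{n+1})$, uniformly in $j$.

Over $\Fp(y)$, the matrix $(\sigma_\mu(\psi v_\nu))$ factors through the
reduction of $\psi$, so its rank is at most $w-\delta_l(p)$. Hence
$p^{\delta_l(p)}$ divides $\Phi$ in the discrete valuation ring
$\Z[y]_{(p)}$. By Gauss's lemma, it divides each coefficient of $\Phi$.
Therefore $\prod_pp^{\delta_l(p)}\le\|\Phi\|$.
\end{proof}

\section{$F$-amplitude of $q$-ample line bundles}

We now compare the two preceding theorems.

\begin{thm}\label{thm:key}
Suppose that $L$ is $q$-ample. There are constants $C$ and $m_0$, a rational
number $\eta>0$, and for each integer $m\ge m_0$ a set of primes $S_m$ with
$$\sum_{p\in S_m}\log p\le Cm,$$
such that the following hold for all primes $p\notin S_m$.
\begin{enumerate}
\item $H^i(X_p,L^m)=0$ for $i>q$.
\item $\phi_p(u(L-\eta H))\le q$ for every rational $u$ with
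$m\le u\le(1+\eta)m$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda$ be as in proposition~\ref{prop:totaro}, and put
$\eta=1/(16\lambda)$ and $a=\lfloor m/(2\lambda)\rfloor$. Choose $m_0$ so
that for $m\ge m_0$ theorem~\ref{thm:height} applies, $a\ge a_0$, and
$a-\rho\ge4\eta m$. Let $S_m$ consist of the primes $p\le m$, together with
those for which
$$h^i(X_p,L^m(-j))>\gamma a^n$$
for some $i>q$ and $j\in J(a)$.

The primes $p\le m$ contribute $O(m)$ to the sum, by Chebyshev's estimate.
There are at most $2n^2$ pairs $(i,j)$ to consider. For each of them
$1\le j\le m/\lambda$, so that $h^i(X_K,L^m(-j))=0$. By
theorem~\ref{thm:height}, the corresponding primes contribute at most
$C_0m^{n+1}/(\gamma a^n)=O(m)$.

Let $p\notin S_m$. Then (1) follows from theorem~\ref{thm:gap}. With
$a'=a-\rho$, corollary~\ref{cor:gap} gives $\phi_p(mL-a'H)\le q$. We have
$$u(L-\eta H)=(mL-a'H)+(u-m)(L+H)+\big(a'-(u-m)-\eta u\big)H.$$
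The last coefficient is at least $4\eta m-\eta m-2\eta m>0$, and $L+H$ is
ample. So the sum of the last two terms is ample, and (2) follows from
lemma~\ref{lemma:pull} applied to the identity map.
\end{proof}

\begin{cor}\label{cor:density}
Suppose that $L$ is $q$-ample. For rational $t>0$, let $T(t)$ be the set of
primes with $\phi_p(t(L-\eta H))>q$. There are constants $C'>1$ and $t_1>1$
such that $T(t)$ has upper density at most $C't$ among the primes, and is
finite if $t\ge t_1$.
\end{cor}

\begin{proof}
Take an integer $t_1\ge\max(m_0,2/\eta)$. If $t\ge t_1$ and
$m=\lfloor t\rfloor$, then $m\le t\le(1+\eta)m$. So $T(t)\subset S_m$, which
is finite.

For general $t$, define $m_1=t_1$ and $m_{l+1}=\lfloor(1+\eta)m_l\rfloor$.
Then $m_{l+1}\ge(1+\eta/2)m_l$. If $p\in T(t)$ and $tp\ge m_1$, then
$m_l\le tp<m_{l+1}$ for some $l\ge 1$. Since
$$\phi_p(t(L-\eta H))=\phi_p(tp(L-\eta H)),$$
the theorem shows that $p\in S_{m_l}$. Hence, for $t$ fixed and
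$x\to\infty$,
$$\sum_{p\in T(t),\,p\le x}\log p\ \le\ O(1)+C\sum_{m_l\le tx}m_l\ \le\
O(1)+C(1+2/\eta)\,tx .$$
By the prime number theorem, the upper density of $T(t)$ is at most
$C(1+2/\eta)t$.
\end{proof}

\begin{cor}\label{cor:formula}
Let $L$ be any line bundle. There is a constant $C'$ such that for each
rational $t>0$,
$$\phi_p(tL)=q(L)$$
for all primes outside a set of upper density at most $C't$.
\end{cor}

\begin{proof}
Apply the previous corollary with $q=q(L)$. By lemmas~\ref{lemma:lower} and
\ref{lemma:pull}, we have $q(L)\le\phi_p(tL)\le\phi_p(t(L-\eta H))$.
\end{proof}

\section{The main vanishing theorem}\label{sec:main}

\begin{thm}\label{thm:van}
Let $L$ be a $q$-ample line bundle on a smooth projective variety $X$ over a
field of characteristic $0$. There are an ample $\Q$-divisor $\eta H$ on $X$
and numbers $0<t_0<t_1$, depending only on $X$ and $L$, with the following
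property.

Let $f:Y\to X$ be a morphism from a smooth projective variety. Let
$D\subset Y$ be a reduced divisor with simple normal crossings, and let
$\Delta$ be a $\Q$-divisor supported on $D$ with coefficients in $[0,1)$.
Let $M$ be a line bundle on $Y$ such that
$$M-\Delta-tf^*(L-\eta H)$$
is ample, for some positive rational number $t\notin[t_0,t_1]$. Then
$$H^i(Y,\Omega_Y^j(\log D)(-D)\otimes M)=0$$
for $i+j>\dim Y+q$. Moreover, if $\E$ is a vector bundle on $Y$, then
$$H^i(Y,\Omega_Y^j(\log D)(-D)\otimes M\otimes\E)=0$$
for $i+j>\dim Y+q+\phi(\E)$.
\end{thm}

\begin{remark}\label{rem:nef}
The hypothesis on $M$ holds if $f$ is finite and $M-\Delta-tf^*L$ is nef,
since $f^*H$ is then ample.
\end{remark}

\begin{remark}
When $t$ is small, the results of \cite{T} already bound the amplitude of
$tL$ at certain primes, namely those for which $tp$ is close to a fixed
large integer. This is not enough for (D), because $(Y,D)$ may have bad
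reduction at all such primes. The point of corollary~\ref{cor:density} is
that it supplies infinitely many primes for a fixed $t$.
\end{remark}

\begin{proof}[Proof of theorem \ref{thm:van}]
Take $\eta$ and $t_1$ from the previous section, and let $t_0=1/C'$. By
corollary~\ref{cor:density}, infinitely many primes lie outside $T(t)$. Put
$$G=t(L-\eta H),\qquad G'=M-\Delta-f^*G.$$
Choose a thickening of $(Y,f,D,M,\E)$ over a finitely generated smooth
$A$-algebra $A'\subset k$. After localizing $A'$, we can assume that
$\tilde Y$ is smooth and projective with geometrically integral fibers, that
$\tilde D$ has relative simple normal crossings, that $G'$ is ample on every
fiber, and that $\E$ has amplitude at most $\phi(\E)$ on every closed fiber.

The image of $Spec\,A'\to Spec\,B$ is open and nonempty, so it contains the
point $pB$ for all but finitely many $p$. Choose such a prime with
$p>\dim Y$ and $p\notin T(t)$, and a point $\mathfrak p\in Spec\,A'$ over
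$pB$. The fiber of $\tilde X\otimes_AA'$ at $\mathfrak p$ comes from a
component of $X_p$ by field extension. So $\phi(G)\le q$ on this fiber.

Let $D'=\lfloor p^e\Delta\rfloor$. Then $0\le D'\le(p^e-1)D$, and
$$M-p^{-e}D'=f^*G+\big(G'+\Delta-p^{-e}D'\big).$$
Fix $e$ so large that the term in parentheses is ample on $Y_{\mathfrak p}$.
Lemma~\ref{lemma:pull} gives
$$\phi(M^{p^e}(-D'))=\phi(M-p^{-e}D')\le q$$
on $Y_{\mathfrak p}$. By corollary~\ref{cor:usc}, this inequality also holds
on the fiber over some closed point $\mathfrak m$ of $Spec\,A'/pA'$. On
$Y_{\mathfrak m}$ we therefore have $\phi(M,D)\le q$, and by (B),
$$\phi(M\otimes\E,D)\le\phi\big(M^{p^e}(-D')\otimes\E^{(p^e)}\big)
\le q+\phi(\E).$$

The field $\kappa=A'/\mathfrak m$ is finite. Since $A'$ is smooth over $\Z$,
the map $A'\to\kappa$ lifts to $W_2(\kappa)$. Hence
$(Y_{\mathfrak m},D_{\mathfrak m})$ lifts as well. Now (D) gives both
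vanishing statements on $Y_{\mathfrak m}$, and they follow on $Y$ by
semicontinuity.
\end{proof}

\begin{cor}\label{cor:roots}
Let $L$ be $q$-ample. There is an integer $N_0$ with the following property.
If $f:Y\to X$ is a finite morphism from a smooth variety, and $M$ is a line
bundle with $M^N\cong f^*L$ for some $N\ge N_0$, then
$$H^i(Y,\Omega_Y^j\otimes M)=0$$
for $i+j>\dim Y+q$. In particular, $H^i(Y,M^{-1})=0$ for $i<\dim Y-q$.
\end{cor}

\begin{proof}
Take $N_0>1/t_0$, and apply the theorem and remark~\ref{rem:nef} with $D=0$
and $t=1/N$. The last assertion follows by Serre duality.
\end{proof}

Surjective maps $f$ of this kind exist for every $N$, by the construction of
Bloch and Gieseker \cite[4.1.10]{L}.

\begin{cor}\label{cor:lepotier}
In the situation of the theorem, let $\E_1,\ldots,\E_s$ be ample vector
bundles on $Y$. Then
$$H^i(Y,\Omega_Y^j(\log D)(-D)\otimes M\otimes\E_1\otimes\ldots\otimes\E_s)=0$$
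for $i+j>\dim Y+q+\sum_l(rank(\E_l)-1)$.
\end{cor}

\begin{proof}
Use (B) and (C) to bound the amplitude of the tensor product.
\end{proof}

\section{Some applications}

In this section $k=\C$. We begin with a form of Nadel's theorem, which
involves no covers. We write $\mathcal J(G)$ for the multiplier ideal of an
effective $\Q$-divisor $G$.

\begin{prop}\label{prop:nadel}
Let $L$ be $q$-ample, and let $t\notin[t_0,t_1]$ be a positive rational
number. If $M$ is a line bundle and $G$ is an effective $\Q$-divisor on $X$
such that $M-G-tL$ is nef, then
$$H^i(X,\omega_X\otimes M\otimes\mathcal J(G))=0$$
for $i>q$.
\end{prop}

\begin{proof}
Let $f:Y\to X$ be a log resolution of $G$ obtained by a sequence of blow
ups. There is an effective exceptional divisor $E$ with $-E$ relatively
ample. For a small rational $\epsilon>0$, put
$$M'=f^*M-\lfloor f^*G\rfloor,\qquad
\Delta=f^*G-\lfloor f^*G\rfloor+\epsilon E.$$
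The coefficients of $\Delta$ lie in $[0,1)$, and its support has simple
normal crossings. Also
$$M'-\Delta-tf^*(L-\eta H)=f^*(M-G-tL+t\eta H)-\epsilon E$$
is ample. So $H^i(Y,\omega_Y\otimes M')=0$ for $i>q$ by
theorem~\ref{thm:van}. By the definition of $\mathcal J(G)$ and local
vanishing \cite[9.4.1]{L},
$Rf_*(\omega_Y\otimes M')=\omega_X\otimes M\otimes\mathcal J(G)$.
\end{proof}

Following \cite{T}, call a class in $N^1(X)_\R$ $q$-ample if it is the sum
of an ample class and a positive multiple of a $q$-ample line bundle. Fix a
norm on $N^1(X)_\R$.

\begin{cor}\label{cor:cone}
Let $\mathcal C\subset N^1(X)_\R$ be a closed cone whose nonzero elements
are $q$-ample. There are numbers $0<c_0<c_1$ such that
$$H^i(X,\omega_X\otimes M\otimes\mathcal J(G))=0\quad\mbox{for } i>q,$$
whenever $M$ is a line bundle, $G$ is an effective $\Q$-divisor, and $M-G$
is a nonzero element of $\mathcal C$ whose norm lies outside $[c_0,c_1]$.
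\end{cor}

\begin{proof}
The unit vectors of $\mathcal C$ form a compact set. So they are covered by
finitely many translates $b_\nu L_\nu+Amp(X)$ of the ample cone, with
$b_\nu>0$ and $L_\nu$ a $q$-ample line bundle. If $M-G$ has norm $s$, then
$M-G-sb_\nu L_\nu$ is ample for some $\nu$. When $s$ is small enough or
large enough, $sb_\nu$ lies outside the interval $[t_0,t_1]$ attached to
$L_\nu$. Apply the proposition with a rational $t$ close to $sb_\nu$.
\end{proof}

Inside the exceptional interval, vanishing can fail in degrees far above
$q$. The case $d=1$ of the following example is Ottem's.

\begin{ex}
Let $d\ge1$, and let $X$ be the variety of pairs consisting of a point of
$\PP=\PP^{d+1}$ and a line through it. It has dimension $2d+1$. Let
$\pi:X\to\PP$ and $\pi':X\to Gr$ be the projections to $\PP$ and to the
Grassmannian of lines. Let $h_1$ and $h_2$ be the pullbacks of the
hyperplane and Pl\"ucker classes. Take
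$$L=\omega_{X/\PP}^{-1}=O_X((d+1)h_2-dh_1).$$
Let $\mathcal Q=\pi'_*O_X(h_1)$, a bundle of rank $2$. For $a\ge2$,
$$R\pi'_*O_X(bh_2-ah_1)=
S^{a-2}(\mathcal Q)\otimes(\det\mathcal Q)^{b-a+1}[-1].$$
If $b\ge a$, the bundle on the right has no higher cohomology by Bott's
theorem. This applies to $L^m\otimes O_X(-j(h_1+h_2))$ for any fixed $j$ and
$m\gg0$. Therefore $L$ is $1$-ample. On the other hand,
$R\pi_*\omega_{X/\PP}=O_\PP[-d]$, so Serre duality gives
$$H^{d+1}(X,\omega_X\otimes L)\ne0.$$

The same example shows that the bound in theorem~\ref{thm:key} cannot be
improved to $o(m)$. By (D) and semicontinuity, $\phi_p(L)\ge d+1>1$ for all
large $p$. If $m\le p\le(1+\eta)m$ and $p\notin S_m$, then
theorem~\ref{thm:key} and lemma~\ref{lemma:pull} would give
$\phi_p(L)=\phi_p(pL)\le1$. So for large $m$, the set $S_m$ contains every
prime in this interval. The logarithms of these primes add up to
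$(\eta+o(1))m$.
\end{ex}

\end{document}
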